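# Exact sub-diffusion in a quasiperiodic Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the mean-squared displacement in quasiperiodic Lorentz gases with overlapping obstacles, by comparing the deterministic billiard with an electrical network. For a projection of the face-centred cubic lattice, and a whole interval of obstacle radii, we prove sub-diffusion with the exact exponent $0.6465\ldots$. For the projected cubic lattice simulated by Kraemer and Sanders, we prove that the reported sub-diffusion is transient, and find the exact radius at which particles become localized.

---

Transport in a solid depends on how its atoms are ordered, and the *Lorentz gas* (LG), a point particle reflected by fixed obstacles, is the simplest deterministic model of this dependence. Periodic LGs diffuse normally when free paths are bounded [1], and acquire a logarithmic correction when there are channels [2]. For random overlapping obstacles, simulations show sub-diffusion, $\langle\Delta x(t)^2\rangle\sim t^\alpha$ with $\alpha<1$, at the percolation threshold [3].

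The quasiperiodic case was posed as a problem by Szász [4]. Kraemer and Sanders [5] embedded it in a periodic cell of higher dimension. They found numerically super-diffusion, normal diffusion and, for overlapping obstacles, sub-diffusion. Later work treats channels and free paths [6], the low-density limit [7], and mixing in aperiodic LGs [8, 9]; see also the review [10]. We know of no published proof of a diffusion exponent for a quasiperiodic LG with obstacles of fixed size.

In this Letter, we obtain such exponents in the overlapping regime. The main step is a two-sided comparison between the mean-squared displacement and a variational problem on a graph. We then solve that problem for two quasilattices.

The self-similar graph that produces sub-diffusion is known from Novikov's problem on plane sections of periodic surfaces [11, 12]. It is related to thin discrete planes [13] and to the Tribonacci trees of Bressaud and Coulbois [14], whose dimension involves the same two algebraic numbers as our exponent. The dynamical argument combines the resolvent method of Kipnis and Varadhan [15] with the coupling and local ergodicity methods for billiards described in [16].

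***Projection method:-*** Let $\mathbf n=(n_1,n_2,n_3)$ be a unit vector with rationally independent entries $0<n_1<n_2<n_3$. Let $\pi$ be the orthogonal projection onto $E=\mathbf n^\perp$, and put $\omega=n_1+n_2+n_3$. We call $p\cdot\mathbf n$ the *height* of $p\in\mathbb R^3$.

Given $y\in\mathbb R^3$, project the points of $y+\mathbb Z^3$ with height in $[0,\omega)$. They are the vertices of a tiling of $E$ by parallelograms [17]: for $\{i,j,k\}=\{1,2,3\}$, each $p$ with height in $[0,n_k)$ gives the tile $p,\ p+e_i,\ p+e_i+e_j,\ p+e_j$. A vertex is *even* or *odd* according to the coordinate sum of $p-y$.

The *cubic gas* of [5] has a disc of radius $r$ at every vertex. The *fcc gas* has discs only at the even vertices, which come from the face-centred cubic lattice. The particle moves with unit speed in the complement $Q$ of the discs.

Averages are those of [5]: $y$ is uniform in the periodic cell, and the particle starts at the origin, conditioned to be in $Q$, with a uniform direction. We write $f\asymp g$ if the ratio lies between two positive constants.

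**Theorem 1.** *Let $\beta=1.8392\ldots$ and $\lambda=1.3953\ldots$ be the positive roots of $\beta^3=\beta^2+\beta+1$ and $\lambda^4=2\lambda+1$. Take the fcc gas with $\mathbf n\propto(1,\beta,\beta^2)$ and*
$$0.6104\ldots=\tfrac12|\pi(e_1+e_2)|<r<\tfrac12|\pi(e_3-e_1)|=0.6405\ldots .$$
*Then, for large $t$,*
$$\langle\Delta x(t)^2\rangle\asymp t^{\alpha},\qquad \alpha=\frac{\ln\beta}{\ln(\beta\lambda)}=0.6465\ldots .$$

The walk dimension $2/\alpha$ thus equals $2$ plus the dimension $2\ln\lambda/\ln\beta$ of the boundary of the Rauzy fractal [18].

**Theorem 2.** *Take the cubic gas with the vector of [5], $\mathbf n=\big(\tfrac1{\phi+2},\tfrac{\phi}{\phi+2},\tfrac{\phi}{\sqrt{\phi+2}}\big)$, where $\phi$ is the golden ratio. If $0.30\le r<1/\sqrt5$ and $r\ne\frac12|\pi(e_1+e_3)|=0.427\ldots$, then $\langle\Delta x(t)^2\rangle\asymp t$ for large $t$. If $r\ge1/\sqrt5=0.447\ldots$, every trajectory is bounded.*

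In [5], sub-diffusion was reported for $0.30\lesssim r\lesssim0.43$, followed by localization. By Theorem 2 this behavior cannot persist, except possibly at the one excluded radius, where two discs touch.

***Network of arcs:-*** Call a gas *admissible* if no two discs are tangent, no three have a common point, and free flights have bounded length. Up to translation, there are only finitely many patches of discs of any given size. Constants depending on a bounded patch are therefore uniform. Below, $c,C>0$ and $\theta<1$ denote such constants.

The corners divide $\partial Q$ into *arcs*. Write $v\sim v'$ if a nonsingular flight joins the arcs $v$ and $v'$, and let $F(v)$ be the midpoint of $v$.

The collision space $M_v$ of an arc has as coordinates the arc length and the reflection angle $\varphi$. The collision map $T$ preserves the measure $\mu$ with density $\cos\varphi$. Let $X_k$ be the arc of the $k$-th collision.

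A quantity is *stationary* if it depends only on the configuration as seen from the point in question. Periodization turns $\mu$ into an invariant probability measure for stationary quantities; $\|\cdot\|$ denotes its $L^2$ norm. Conditioning on $X_0$ includes conditioning on the table. Moving a stationary quantity to nearby arcs or vertices changes its norm by at most a constant factor.

For $E$-valued functions $f$ on arcs, with $f-F$ stationary and square integrable, define
$$|\nabla f|^2(v)=\sum_{v'\sim v}|f(v')-f(v)|^2,\qquad K(t)=\inf_f\big(\|f-F\|^2+t\|\nabla f\|^2\big).$$

**Theorem 3.** *For an admissible gas and $t\ge1$,*
$$1+\sup_{s\le t}\langle\Delta x(s)^2\rangle\asymp1+K(t).$$
*If $K(t)\asymp t^\alpha$ with $\alpha>0$, then $\langle\Delta x(t)^2\rangle\asymp t^\alpha$ for large $t$.*

The next four sections prove this theorem.

***Billiard estimates:-*** Cut each $M_v$ into the usual homogeneity strips along the lines $|\varphi|=\frac\pi2-l^{-2}$, $l\ge l_0$. A *u-curve* is an unstable curve within one strip. It is increasing, and its rays form a diverging front. Time reversal gives *s-curves*. Stable and unstable manifolds are always the homogeneous ones. We write $\ell^s(x)$ and $\ell^u(x)$ for the distance from $x$ to their nearer end.

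We use the following standard facts for dispersing billiards with corners [19, Sec. 9], [20, 21]. Their proofs use only local geometric bounds, which are uniform here.

- **(D0)** There are $N_0$ and $\tau_*>0$ such that any $N_0$ consecutive flights include a *long* one, of length at least $\tau_*$.
- **(D1)** $T^k$ maps a u-curve to a union of u-curves, its *components*, and expands length by at least $c\Lambda^k$, with $\Lambda>1$. The u-curves and s-curves are uniformly transverse. Singularity curves of $T^k$ are decreasing, and those of $T^{-k}$ are increasing.
- **(D2)** Distortion is bounded. The conditional measure $\nu_W$ of $\mu$ on an unstable manifold $W$ has a density whose logarithm is uniformly Hölder. So does the image of length on each component of the image of a u-curve.
- **(D3)** Stable holonomy between u-curves is absolutely continuous. Its Jacobian is bounded above and below, and is the infinite product of the ratios of the expansion factors along the two orbits.

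The *itinerary* of an orbit is its sequence of arcs and strips. Let $S$ be the union of the boundaries of the $M_v$, the boundaries of the strips, and the singularity curves of $T$.

Consider two orbits hitting the same discs, and mark the second with primes. Let $d_i$ be the difference of their collision points, $w_i$ the difference of their outgoing velocities, and $\tau_i$ the flight length. Put $\psi_i^-=w_{i-1}\cdot d_i$ and $\psi_i^+=w_i\cdot d_i$. This is a two-point version of Wojtkowski's monotone form [22]. The reflection law and free motion give
$$
\begin{aligned}
a_i&:=\psi_i^+-\psi_i^-=(\cos\varphi_i+\cos\varphi_i')\,|d_i|^2/r\ \ge0,\\
b_i&:=\psi_{i+1}^--\psi_i^+=(\tau_i+\tau_i')\,|w_i|^2/2\ \ge0 .
\end{aligned}\tag{1}
$$

**Lemma 1.** *If $x$ and $x'$ have the same itinerary at times $|i|\le m$, then $\operatorname{dist}(x,x')^2\le C\theta^m/\operatorname{dist}(x,S)$.*

*Proof.* On a circle, $|\psi_i^+|=|w_i||d_i|\cos\frac{\varphi_i+\varphi_i'}2$. The two angles lie in one strip, so $a_i\ge c|d_i|^2\cos\frac{\varphi_i+\varphi_i'}2$. Hence $|\psi_i^+|\le C(a_i+b_i)$ whenever flight $i$ is long.

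Let $\Sigma_j=\sum_{|i|\le j}(a_i+b_i)$. Choose long flights $i_+\in(j,j+N_0]$ and $i_-\in[-j-N_0,-j)$. By (1),
$$\Sigma_j\le\psi^+_{i_+}-\psi^+_{i_-}\le C(\Sigma_{j+N_0}-\Sigma_j).$$
Since $|\psi_i^\pm|\le4r$, iteration gives $\Sigma_0\le C\theta^m$. Finally, $\cos\varphi_0$ and $\tau_0$ are both at least $c\operatorname{dist}(x,S)$. ∎

In particular, distinct points of one unstable manifold have distinct future itineraries.

We also need the growth lemma:

- **(D4)** If the components $W_i$ of $T^kW$ carry fractions $p_i$ of the length of the u-curve $W$, then $\sum_ip_i/|W_i|\le C(1+\theta^k/|W|)$.

This follows in the usual way [16, Ch. 5] from (D2) and the expansion estimate of De Simoi and Tóth [20]. That estimate says that, for some fixed iterate, the reciprocal expansion factors of the components of any sufficiently short u-curve have sum below a constant less than one.

The iterate is chosen so that $c\Lambda^k$ dominates the number of branches that stay in the central strip. All subsequent choices involve a bounded patch. One iterate therefore serves the whole infinite table, provided that the number of branches has a uniform linear bound. We check this directly.

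**Lemma 2.** *On a sufficiently short u-curve, the orbits whose next $k$ collisions lie in the central strip follow at most $k+1$ sequences of arcs.*

*Proof.* Let the curve shrink to a point. Along each sequence, the orbits converge to a limiting orbit. At a tangency, only one alternative avoids a nearly grazing collision. A sequence can therefore split only where a limiting flight of positive length ends at a corner, and it then splits in two.

Suppose that both branches split again. Each then contains an orbit that hits the later corner exactly, as its limiting orbit does. For this pair, $\psi^-=0$ at the later corner, so (1) gives $\psi^-<0$ at the first corner.

The two orbits thus arrive at the first corner on opposite sides of the limiting ray, and both approach that ray. They approach each other, which is impossible in a diverging front. So at most one branch of each split can split again. ∎

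**Lemma 3.** *For a u-curve $W$ and $k>N_0$, the points $x\in W$ with $\operatorname{dist}(T^kx,S)<\rho$ have total length at most $C(|W|+\theta^k)\rho$.*

*Proof.* Let $j\in[k-N_0,k)$ index the last long flight before time $k$, and fix a component $W'$ of $T^jW$. At the end of that flight, the transverse width of the front is at least $c$ times length on $W'$. It never decreases afterwards. Up to time $k+1$, corners and tangencies cut $W'$ into boundedly many diverging fronts.

If $T^kx$ is within $\rho$ of $S$, one of three things happens:

1. The outgoing ray passes within $C\rho$ of a corner.
2. Its impact parameter relative to a nearby disc ahead is within $C\rho$ of $r$.
3. The incoming impact parameter $r\sin\varphi$ lies in a set of total length $O(\rho)$. Here we use $\sum l^{-2}<\infty$.

In case 1, the rays travel a distance at least $\rho$ inside a region of area $O(\rho^2)$. In cases 2 and 3, the impact parameter changes at a rate equal to the transverse width. Each case thus involves rays of total width $O(\rho)$, and hence a length $O(\rho)$ of $W'$. Sum over $W'$ and $j$, using (D2) and (D4). ∎

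The usual construction of stable manifolds gives
$$\ell^s(x)\ge c\inf_{k\ge0}\Lambda^k\operatorname{dist}(T^kx,S),\tag{2}$$
and similarly for $\ell^u$. The $\rho$-neighborhood of $S$ has measure $O(\rho)$ on each arc, and $O(k^2)$ arcs can be reached in $k$ steps. Invariance of $\mu$ therefore gives
$$\mu(M_v\cap\{\ell^u<\varepsilon\})\le C\varepsilon.\tag{3}$$

***Coupling:-*** Let $\mathcal F_k$ be the $\sigma$-algebra generated by the unstable manifold through $T^kx$. These $\sigma$-algebras increase with $k$, and $\mathcal F_k$ determines the itinerary up to time $k$.

In a fixed table, let $U$ be a locally square-integrable function of $X_0,X_1,\ldots$. Put
$$u=\mathbb E[U|\mathcal F_0],\qquad D_k=\mathbb E[U|\mathcal F_k]-\mathbb E[U|\mathcal F_{k-1}],\qquad e(W)=\sum_{k\ge1}\theta^k\|D_k\|_{L^2(\nu_W)} .$$
The function $u$ is constant on unstable manifolds, and $U$ is constant on stable ones.

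**Lemma 4.** *There is a choice of $\theta<1$ with the following property. If $W,W'$ are unstable manifolds of length at least $\delta$, and stable manifolds join a subset of $W$ of length at least $\delta$ to $W'$, then*
$$|u(W)-u(W')|\le C_\delta\,\big(e(W)+e(W')\big).$$

*Proof.* Let $P,P'$ be the laws of the future itinerary under $\nu_W,\nu_{W'}$, and let $L=dP/d(P+P')$. The measures $(1-L)P$ and $LP'$ coincide. By (D2) and (D3), their mass $\kappa$ is at least $c_\delta$. Hence
$$\kappa\,\big(u(W)-u(W')\big)=\int L\,\big(U-u(W')\big)\,d\nu_{W'}+\int L\,\big(U-u(W)\big)\,d\nu_W .$$
Expand $U-u=\sum_{k\ge1}D_k$ and use orthogonality. Since $0\le L\le1$, it suffices to approximate $L$ in $L^1(P+P')$, with error $C_\delta\theta^m$, by a function of the itinerary up to time $2m$.

Fix $\theta_1<1$ sufficiently close to $1$. Call $x\in W\cup W'$ *good* if

- $\operatorname{dist}(T^ix,S)\ge\theta_1^i$ for all $i\ge m/2$, and
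- $T^mx$ is at least $\theta_1^m$ from the ends of its component.

By Lemma 3 and (D4), the other points have exponentially small measure.

Consider one itinerary up to time $2m$. If it has no good point in $W'$, approximate $L$ there by $1$. Otherwise, if it has no good point in $W$, approximate $L$ by $0$. The resulting error is at most the measure of the bad points.

In the remaining case, Lemma 1 shows that the images under $T^m$ of all its good points lie within $C\theta^m\ll\theta_1^m$ of each other. By (2), their stable manifolds have size at least $c\theta_1^m$. These stable manifolds therefore cross every component containing such an image.

Itineraries separate the points of $W$, and those of $W'$. So there is just one such component of $T^mW$ and one of $T^mW'$. At good points, $dP'/dP$ is then the ratio of the densities on these two components, multiplied by the holonomy Jacobian. By (D2), the ratio is constant up to a factor $1+O(\theta^m)$.

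The Jacobian is also $1+O(\theta^m)$. Indeed, the two orbits joined by the holonomy are $O(\theta^i)$-close at each time $i\ge m/2$, by Lemma 1. The radii of curvature of their incoming fronts obey
$$R_{i+1}=\tau_i+\Big(\frac{2}{r\cos\varphi_i}+\frac1{R_i}\Big)^{-1}.$$
This recursion is Lipschitz in $\tau_i$ and $\cos\varphi_i$. It is non-expanding in $R_i$, and strictly contracting after a long flight. So the radii are exponentially close too.

The logarithm of an expansion factor is a smooth function of these data, with derivatives bounded by a fixed power of $\theta_1^{-i}$. For $\theta_1$ close to $1$, the product in (D3) is therefore $1+O(\theta^m)$. Thus $L$ is constant on the good points up to $O(\theta^m)$. ∎

***Poincaré inequality:-*** Now suppose also that $U-F(X_0)$ is stationary and square integrable. Put
$$\bar u=\mathbb E[U|X_0],\qquad \mathcal E=\sum_{k\ge1}\theta^k\|D_k\|+\|U\circ T-U\|.$$

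**Lemma 5.** $\ \big\|\,\mathbb E\big[\,|u-\bar u|\ \big|X_0\big]\big\|+\|\nabla\bar u\|\le C\mathcal E$.

*Proof.* Let $\mathcal E_v$ be the analogue of $\mathcal E$ in a fixed table, with norms taken over the arcs within a large fixed distance of $v$. The identity
$$u\circ T-u=\mathbb E[U\circ T-U|\mathcal F_1]+D_1\tag{4}$$
bounds $u\circ T-u$ by $C\mathcal E_v$ locally, and by $C\mathcal E$ globally.

*Step 1: regular neighborhoods.* By transversality there is $A\ge1$ such that, for small $\eta$, the stable manifold of $x$ meets the unstable manifold of $x'$ whenever $\operatorname{dist}(x,x')\le5\eta$ and $\ell^s(x),\ell^u(x')\ge A\eta$.

Let $\mathcal O$ be the open dense set of points whose orbit meets no corner, tangency or strip boundary between times $-N-1$ and $N+1$. Here $N>N_0$ is to be chosen. A *ball* will mean a disc in phase space with closure in $\mathcal O$.

Near a ball $O$, and for small $\eta$, only times $k>N$ can make the right side of (2) smaller than $A\eta$. By Lemma 3, the points with $\ell^s<A\eta$ then occupy length at most $CA\Lambda^{-N}\eta$ on any u-curve near $O$. Fix $N$ so that this is at most $\eta/10$. The same bound holds for $\ell^u$ on s-curves.

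Two consequences follow. First, foliating by s-curves shows that $\{\ell^u\ge A\eta\}$ fills at least half of each $\eta$-disc near $O$. Second, Lemma 4 applies to the unstable manifolds of any two points of this set within $4\eta$ of each other.

Average Lemma 4 along chains of overlapping $\eta$-discs. This gives a number $c_O$ such that, for every $\delta>0$,
$$\|u-c_O\|_{L^2(O\cap\{\ell^u\ge\delta\})}\le C_{O,\delta}\,\mathcal E_v .\tag{5}$$
One number serves for all $\delta$, because these sets are nested and have positive measure for small $\delta$.

*Step 2: connecting the balls.* Suppose that $T^jO$ meets another ball $O'$, with $|j|\le N+2$. By (3), a set of positive measure of the connecting orbits has $\ell^u\ge\delta$ at both ends, for some fixed $\delta$. Then (4) and (5) give $|c_O-c_{O'}|\le C\mathcal E_v$. Call balls *equivalent* if a finite chain of such relations joins them.

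For $z\in M_v$, at least one of the maps $T^{\pm(N+2)}$ is smooth near $z$ and sends $z$ into $\mathcal O$, unless $z$ is exceptional. An exceptional point lies on one of countably many decreasing curves and also on one of countably many increasing curves. The exceptional set is therefore countable, and its complement in $M_v$ is connected.

All balls meeting a small neighborhood of a non-exceptional point are equivalent. Hence all balls in $M_v$ are equivalent. They are also equivalent to those in $M_{v'}$ when $v'\sim v$.

These chains involve only a bounded patch, so all constants are uniform. Choose one ball in each $M_v$, depending only on that patch, and call its number $c(v)$. Averaging over $v$ gives
$$\|\nabla c\|\le C\mathcal E.\tag{6}$$

*Step 3: a set that is reached quickly.* Let $\mathcal K$ be the set of points with $\operatorname{dist}(T^ix,S)\ge\rho$ for $|i|\le N+1$. On each arc it is a compact subset of $\mathcal O$.

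Let $\mathcal G$ be the union of the unstable manifolds $W$ with $\nu_W(\mathcal K\cap\{\ell^u\ge\delta\})\ge\frac12$. Cover $\mathcal K$ by finitely many balls on each arc, and put $h=u-c(X_0)$. Since $h$ is constant on unstable manifolds, Steps 1 and 2 give
$$\|h\,\mathbb 1_{\mathcal G}\|\le C\mathcal E.\tag{7}$$

Fix $\rho$ and $\delta$ small. By Lemma 3 and (D4), a $\nu_W$-distributed point lies in $\mathcal K\cap\{\ell^u\ge\delta\}$ with probability at least $\frac34$ at any time after $C(1+|\ln|W||)$. It then lies in $\mathcal G$ with probability at least $\frac12$.

Let $\zeta\ge0$ be the first time in $\mathcal G$. By (3), the probability, given $X_0$, of meeting an unstable manifold shorter than $e^{-\sqrt k}$ by time $k$ is at most $Ck^3e^{-\sqrt k}$. As long as none is met, every $C\sqrt k$ steps give a fresh chance of at least $\frac12$ of entering $\mathcal G$. Thus
$$\mu(\zeta\ge k\,|X_0)\le Ce^{-c\sqrt k}.$$

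*Step 4: the remaining points.* We have
$$|h|\le\sum_{k\ge0}\mathbb 1_{\{\zeta\ge k\}}\big(|h\mathbb 1_{\mathcal G}|+|h\circ T-h|\big)\circ T^k .$$
By (4), (6) and (7), the bracket has norm at most $C\mathcal E$. Apply Cauchy–Schwarz conditionally on $X_0$, take norms, and sum over $k$. This yields $\|\mathbb E[\,|h|\ |X_0]\|\le C\mathcal E$. Since $|\bar u-c|\le\mathbb E[\,|h|\ |X_0]$, the lemma follows. ∎

***Proof of the comparison:-*** Take $f$ as in the definition of $K$, an integer $m\ge2$, and $\sigma=1-1/m$. Define
$$U=(1-\sigma)\sum_{k\ge0}\sigma^kf(X_k),\qquad V=U-f(X_0),\qquad g=f(X_1)-f(X_0).$$
Then
$$V=\sigma(g+V\circ T),\qquad U\circ T-U=\frac{V}{m-1},\qquad D_{k+1}=\sigma D_k\circ T\quad(k\ge1).$$
Orthogonality gives $\|D_1\|^2\le(1-\sigma^2)\|V\|^2$. Hence
$$\mathcal E\le C\|V\|/\sqrt m.\tag{8}$$
Write $\Delta_k=\|F(X_k)-F(X_0)\|$. This sequence is subadditive.

*Lower bound.* Take $f=F$. Subadditivity gives $\|V\|\le C\max_{k\le m}\Delta_k$. Also $\|\bar u-F\|\le\|V\|$, while Lemma 5 and (8) give $m\|\nabla\bar u\|^2\le C\|V\|^2$. Using $\bar u$ as a trial function,
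$$K(m)\le C\max_{k\le m}\Delta_k^2 .$$

*Upper bound.* For general $f$, squaring the equation for $V$ gives
$$(1-\sigma^2)\|V\|^2=\sigma^2\big(\|g\|^2+2\,\mathbb E[g\cdot V\circ T]\big).$$
Since $g$ is $\mathcal F_1$-measurable,
$$\mathbb E[g\cdot V\circ T]=\mathbb E[g\cdot(u-\bar u)\circ T]+\mathbb E[g\cdot(\bar u-f)(X_1)].$$
The first term is at most $C\|\nabla f\|\mathcal E$, by Lemma 5 and the bound $|g|\le|\nabla f|(X_1)$. Time reversal exchanges $X_0$ and $X_1$, so the second term equals
$$\tfrac12\mathbb E\big[g\cdot(\bar u(X_1)-\bar u(X_0))\big]-\tfrac12\|g\|^2 .$$
Lemma 5 now gives $\|V\|^2/m\le C\|\nabla f\|\mathcal E$. By (8), $\|V\|^2\le Cm\|\nabla f\|^2$.

Summing $g=V-V\circ T+V/(m-1)$ along the orbit gives $\|f(X_k)-f(X_0)\|\le4\|V\|$ for $k\le m$. Thus $\Delta_k\le2\|f-F\|+C\sqrt m\,\|\nabla f\|$, and altogether
$$\max_{k\le m}\Delta_k^2\asymp K(m).$$

*Continuous time.* Put $\Delta(t)=\langle\Delta x(t)^2\rangle^{1/2}$, which is also subadditive. Flights are bounded, and by (D0) so is the number of collisions per unit time. Comparing sums with integrals along each trajectory gives
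$$\int_0^m\Delta(s)^2ds\le C\sum_{k\le Cm}(1+\Delta_k^2),\qquad \sum_{k\le m}\Delta_k^2\le C\int_0^{Cm}(1+\Delta(s)^2)\,ds .$$
The flow measure weights $\mu$ by the flight length. For the second inequality, we first shift the origin to the last long flight, which changes displacements by $O(1)$.

Subadditivity gives $\Delta(t)^2\le\frac4t\int_0^t\Delta(s)^2ds$, and the same kind of bound for $\Delta_k$. This proves the first claim of Theorem 3.

Finally, for any integer $J$,
$$\sup_{s\le Jt}\Delta(s)\le J\Delta(t)+\sup_{s\le t}\Delta(s).$$
If $K(t)\asymp t^\alpha$, a large fixed $J$ yields $\Delta(t)\ge ct^{\alpha/2}$. ∎

***Paths in the free region:-*** To bound $K$ from below, we use the Voronoi diagram of the disc centres. Its vertices lie in $Q$, since no three discs meet. An edge separating two centres more than $2r$ apart also lies in $Q$; call such an edge *free*.

Assign to each Voronoi vertex an arc visible from it, by a stationary rule. The ends of a free edge then receive arcs at bounded distance in the network.

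To see this, move a line through a point of $Q$ continuously from one position to the other. The line determines a flight. When it crosses a corner or tangency at one end, the arc at its other end is unchanged. Lines singular at both ends can be avoided. This produces a chain of flights, of bounded length because there are finitely many patches.

Consequently, any trial function $f$ induces a function on Voronoi vertices whose increments along free edges have norm at most $C\|\nabla f\|$.

***Sub-diffusion:-*** We now prove Theorem 1. Here $\mathbf n=(0.2513\ldots,0.4623\ldots,0.8503\ldots)$.

Two centres differ by an even vector $\mathbf k$ with $|\mathbf k\cdot\mathbf n|<\omega$, and $|\pi\mathbf k|^2=|\mathbf k|^2-(\mathbf k\cdot\mathbf n)^2$. This exceeds $3$ when $|\mathbf k|^2\ge4$, since the height condition excludes $\pm2e_3$. It is at least $1.641$ for the differences $e_i-e_j$. For
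$$\mathbf b_1=e_2+e_3,\qquad \mathbf b_2=e_1+e_3,\qquad \mathbf b_3=e_1+e_2$$
its values are approximately $0.277$, $0.786$ and $1.491$.

In the stated range of $r$, discs therefore overlap exactly along the vectors $\pm\mathbf b_i$. There are no tangencies and no triple overlaps.

Cut each tile along the diagonal joining its even vertices. This divides $E$ into *cells*, one around each odd vertex. If the lowest vertex of a tile is even, the cut is covered by two overlapping discs. If it is odd, the cut joins two discs that do not overlap.

Let $\Gamma$ be the graph of cells adjacent across cuts of the second kind. Its vertices are the odd points, and an edge of *type* $i$ joins $p$ to $p+\mathbf b_i$ whenever $p$ has height in $[0,n_i)$. We write $F$ also for the position of a vertex.

*Renormalization.* Contract each type-3 edge whose upper end has height at least $n_3$, moving that end to the lower one. These edges are disjoint. The surviving vertices are those with height in $[0,n_3)=[0,\omega/\beta)$.

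Relabel the remaining edge types by $3\to1$, $1\to2$, $2\to3$. The result is a graph of the same form, with
$$(n_1,n_2,n_3)\mapsto(n_3-n_1-n_2,\ n_1,\ n_2)=\beta^{-1}(n_1,n_2,n_3),$$
$$(\mathbf b_1,\mathbf b_2,\mathbf b_3)\mapsto(\mathbf b_3,\ \mathbf b_1-\mathbf b_3,\ \mathbf b_2-\mathbf b_3).$$
This is the Arnoux–Rauzy induction used in [11, 12]. The second map has characteristic polynomial $x^3+x^2+x-1$, whose roots have moduli $\beta^{-1},\beta^{1/2},\beta^{1/2}$. After $j$ steps the edge vectors thus have length $O(\beta^{j/2})$.

Each vertex at level $j$ represents a subtree of $\Gamma$, its *block*, and is itself the *root* of that block. A fraction $\beta^{-j}$ of the original vertices are roots. A block has Euclidean diameter $O(\beta^{j/2})$, and hence $O(\beta^j)$ vertices.

The lower end of a surviving edge never moves, so upward edges leave a block from its root. A downward edge of type $i$ leaves from a vertex that we call the *$i$-port*. By the height conditions, a block with an upward edge has no 1-port or 2-port. A block with a 1-port or 2-port also has all ports of higher type.

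Let $p_j$ be the graph distance from the root to the 3-port, and let $d_j^{ab}$ be the distance between ports $a$ and $b$.

A contraction joins the root of the lower block to the 3-port of the upper block. The new 1-port is the old 3-port of the lower block. The new 2-port and 3-port are the old 1-port and 2-port of the upper block. Therefore
$$
\begin{aligned}
p_{j+1}&=1+d_j^{23},& d_{j+1}^{12}&=1+p_j+d_j^{13},\\
d_{j+1}^{13}&=1+p_j+d_j^{23},& d_{j+1}^{23}&=d_j^{12},
\end{aligned}
$$
with all four quantities zero at $j=0$. By induction, they are the same for all blocks in which they are defined.

The linear part of this recursion is a primitive matrix with characteristic polynomial $x^4-2x-1$. So all four distances are $\asymp\lambda^j$ for $j\ge2$. Following a vertex through successive contractions shows that its distance to the root is at most $\sum_{i<j}(1+p_i)\le C\lambda^j$.

*A trial function.* We construct a function $G$ on $\Gamma$ at level $j\ge2$. At both ends of each surviving edge, give $G$ the value of $F$ at the lower end.

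In each block this prescribes at most three values. They differ by $O(\beta^{j/2})$, and are placed at mutual distances $\asymp\lambda^j$. Extend each coordinate to the subtree spanning these points, preserving its range and Lipschitz constant. Make $G$ constant on the branches hanging from that subtree.

Then $G$ varies on only $O(\lambda^j)$ edges per block, and
$$|G-F|\le C\beta^{j/2},\qquad|\nabla G|\le C\beta^{j/2}\lambda^{-j},\qquad\|\nabla G\|^2\le C\lambda^{-j}.\tag{9}$$

This also proves that flights are bounded. A flight of length $\ell$ follows a path of at most $C(\ell+1)$ edges in $\Gamma$, so (9) gives
$$\ell\le C\beta^{j/2}+C\beta^{j/2}\lambda^{-j}(\ell+1).$$
Since $\lambda^2>\beta$, a large fixed $j$ bounds $\ell$. The gas is thus admissible.

Give each arc the value of $G$ on a cell containing its midpoint. Arcs and flights cannot cross the covered cuts, so neighboring arcs correspond to cells at bounded distance in $\Gamma$. By (9),
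$$K\big((\beta\lambda)^j\big)\le C\beta^j.\tag{10}$$

*The matching lower bound.* An edge of $\Gamma$, drawn as a diagonal of its tile, crosses no segment joining overlapping discs. The Delaunay edges that it crosses are therefore dual to free Voronoi edges.

Send each odd vertex to the Voronoi vertex dual to a Delaunay cell containing it. By the previous section, any trial function $f$ then gives a function $G$ on $\Gamma$ with
$$\|\nabla G\|\le C\|\nabla f\|,\qquad \|G-F\|\le C(1+\|f-F\|).$$

Let $B$ be a level-$j$ block with $|B|$ vertices and root $o$. Its vertices are uniformly separated in the plane, so
$$c|B|(|B|-1)\le\sum_B|F-G(o)|^2\le2\sum_B|F-G|^2+C|B|\lambda^j\sum_B|\nabla G|^2 .$$
The last step is Cauchy–Schwarz along paths to the root.

Now average per vertex. The mean block size is $\beta^j$, so by Jensen's inequality the left side contributes at least $c(\beta^j-1)$. On the right, use $|B|\le C\beta^j$. We obtain
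$$c(\beta^j-1)\le2\|G-F\|^2+C(\beta\lambda)^j\|\nabla G\|^2 .$$

Together with (10), this gives $K((\beta\lambda)^j)\asymp\beta^j$ for large $j$. Since $K$ is increasing, $K(t)\asymp t^\alpha$. Theorem 3 now gives Theorem 1. ∎

***The cubic gas:-*** For Theorem 2, we have $\mathbf n=(0.2763\ldots,1/\sqrt5,0.8506\ldots)$ and $\omega=1.574\ldots$.

The inequality $|\pi\mathbf k|^2<4/5$, with $|\mathbf k\cdot\mathbf n|<\omega$, forces $|\mathbf k|^2\le3$. Checking these vectors leaves only
$$\pm e_3,\qquad\pm(e_2+e_3),\qquad\pm(e_1+e_3).$$
For $r<1/\sqrt5$, discs can overlap only along these vectors, so there are no triple overlaps. Tangencies occur at $r=0.262\ldots$, $0.280\ldots$ and $0.427\ldots$.

*Bounded flights.* If flights were unbounded, compactness would give a whole line parallel to $E$ that avoids the interior of the periodized obstacle. The plane $E$ contains no nonzero integer vector. So the closure of that line contains a two-dimensional torus $\mathbf k\cdot x=\text{const}\pmod1$, with $\mathbf k$ a primitive integer vector.

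The obstacle is a cylinder of length $\omega$ and radius $r$. Its image under $x\mapsto\mathbf k\cdot x$ is an interval of length
$$\omega|\mathbf k\cdot\mathbf n|+2r|\pi\mathbf k| .$$
For $r\ge0.30$ this length exceeds $1$. It is at least $0.6|\mathbf k|>1$ when $|\mathbf k|^2\ge3$. Among the remaining vectors its minimum, at $\mathbf k=e_1$, is above $1.01$. The torus must therefore meet the interior of the obstacle, a contradiction. The gas is admissible.

*Normal growth.* The choice $f=F$ gives $K(t)\le Ct$. For the converse, label the disc at $p$ by
$$I(p)=p_3+\mathbb 1_{\{p\cdot\mathbf n<n_3\}} .$$
In an overlapping pair, the lower point has height below $n_1+n_2<n_3$. The upper point has height at least $n_3$, and its third coordinate is larger by one. So overlapping discs have equal labels.

Send along each Voronoi edge a current equal to the difference of the labels on its two sides. This current is bounded, stationary and divergence-free, and it uses only free edges.

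The label differs by a bounded amount from the linear function $x\mapsto x\cdot\pi e_3$. Summation by parts over a large box shows that the mean current is $\pi e_3$ rotated through a right angle. In particular, it is nonzero.

Transfer a trial function $f$ to the Voronoi vertices. It differs from position by a stationary function, whose increments have zero mean against a divergence-free current. The mean of the current times the increment of $f$ therefore equals the mean current. Cauchy–Schwarz gives $\|\nabla f\|\ge c$. Hence $K(t)\asymp t$, and Theorem 3 applies.

*Localization.* If $r\ge1/\sqrt5$, the discs cover all tile edges along $\pi e_2$ and $\pi e_3$, and all diagonals along $\pi(e_1+e_3)$. A particle can leave a tile only through an edge along $\pi e_1$, and it cannot traverse a tile spanned by $e_1,e_3$.

Runs of tiles spanned by $e_1,e_2$ have bounded length, because the height changes by $n_2$ at each step. Every trajectory is therefore bounded. ∎

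In summary, the mean-squared displacement of an admissible quasiperiodic LG is determined, up to constant factors, by the network of its boundary arcs. Overlapping obstacles alone do not cause sub-diffusion: in the cubic gas, a current crosses the system all the way up to the localization radius. In the fcc gas, the self-similar free region gives sub-diffusion with an exact exponent throughout an interval of radii. Our results give the order of growth only. Whether $\langle\Delta x(t)^2\rangle/t^\alpha$ converges or oscillates in $\ln t$, and what the scaling limit of the trajectory is, remain open.
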